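# Power-law phase of the frustrated classical planar model on the 2-D Penrose lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the frustrated XY Hamiltonian on the 2-D Penrose lattice has a phase transition at nonzero temperature for infinitely many values of a uniform transverse field. These are commensurate fields at which every plaquette is weakly frustrated. In the low temperature phase the squared spin correlation lies between two constant multiples of $r^{-\eta}$, with $\eta$ proportional to $T$ at leading order. The spin glass susceptibility of $N$ sites grows as $N^{1-\eta/2}$, although the Edwards-Anderson order parameter vanishes. The proof is a renormalization group argument that needs neither translation invariance nor correlation inequalities. The fully frustrated case is not covered.

---

Whether frustration$^1$ without disorder can produce a glassy phase in two dimensions is an old question. Reid, Bose and Mitrović$^2$ studied it by Monte Carlo simulation of the XY model on the Penrose lattice. They reported a spin glass transition at nonzero temperature, and proposed that a quasiperiodic Josephson array in a suitable field is a superconducting glass. To our knowledge no such transition has been proved at any nonzero field. The standard proofs of a Kosterlitz-Thouless phase$^{3,4}$ rely on positivity properties that a field destroys, and the recent sharp results$^5$ concern the square lattice in zero field. Here we prove that the transition occurs for an infinite family of fields, and we determine the low temperature correlations up to a bounded factor.

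In units of the coupling the Hamiltonian is
$$H=-\sum_{[xy]}\cos(\theta_x-\theta_y+A_{xy}),\tag1$$
where $[xy]$ runs over the edges of a Penrose rhombus tiling of unit side. The circulation of $A$ around a rhombus is $2\pi$ times its flux. A uniform field puts flux $f$ through the thin rhombi and $\tau f$ through the fat ones, $\tau$ being the golden mean. For integers $n_1,n_2$ let
$$f=\frac{n_1+\tau n_2}{1+\tau^2},\qquad \varepsilon=\frac{\tau n_1-n_2}{1+\tau^2}.\tag2$$
The two fluxes are then $n_1-\tau\varepsilon$ and $n_2+\varepsilon$. Consecutive Fibonacci numbers make $\varepsilon$ nonzero and arbitrarily small, and then every plaquette is frustrated. Commensurate fields of this kind are known from quasicrystalline superconducting networks.$^6$

Let $G_{xy}=\langle e^{i(\theta_x-\theta_y)}\rangle$, whose modulus depends only on the fluxes modulo 1. Let $R_{xy}$ be the effective resistance between $x$ and $y$ when every edge is a unit resistor.

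**Theorem.** *There are constants $T_0,c_0,C,\sigma>0$ such that the following holds for the fields (2) whenever $T\le T_0$ and $\varepsilon^2\le c_0T$. There are a number $\Upsilon=1+O(T)$ and an infinite volume Gibbs state in which*
$$\Big|\ln|G_{xy}|+\frac{T}{2\Upsilon}R_{xy}\Big|\le C\sqrt T\quad\text{for all }x,y.\tag3$$
*Moreover $R_{xy}=(\pi\sigma)^{-1}\ln|x-y|+O(1)$ for $x\neq y$. Hence*
$$|G_{xy}|^2\asymp|x-y|^{-\eta},\qquad \eta=\frac{T}{\pi\sigma\Upsilon}.$$

The main obstacle is that thermal fluctuations generate an effective magnetic field, which must stay small on every length scale. Lemmas 1–4 derive the necessary bound from the arithmetic of the tiling. We then integrate out the spins scale by scale. Throughout, $C,c$ and a small exponent $\vartheta$ are positive constants that may change from line to line. Constants written $C_L$ may depend on the scale ratio $L$ introduced below.

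We use three standard properties of the tiling.$^7$

- The half rhombi group, in a locally determined way, into a hierarchy of triangles. At each inflation by $\tau$ a fat triangle consists of two fat ones and a thin one, and a thin triangle consists of one of each.
- Every patch of radius $r$ recurs in every disc of radius $Cr$. Its frequency is uniform and is invariant under rotation by $72^\circ$.
- The vertices are given by de Bruijn's projection, with pentagonal windows.

A *rule of range $r$* is a quantity whose value at a point is determined, covariantly under translations, by the patch within distance $r$. For an operator we also require that the kernel vanish beyond distance $r$. A rule is *isotropic* if it is also covariant under the $72^\circ$ rotation. An isotropic vector field has spatial mean zero. By the recurrence of patches, the average of a nonnegative rule of range $r$ over any disc of radius $r$ is at most $C$ times its mean. We call this fact *repetitivity*.

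**Lemma 1.** *Let $F$ be a rule of range $r\ge1$ and mean $\bar F$, with $\int_D|F|\le r^2$ for all discs $D$ of radius $r$. If $\chi$ is supported in the unit disc and $s\ge r$, then*
$$\Big|s^{-2}\!\int F(x)\,\chi\Big(\frac{x-x_0}s\Big)dx-\bar F\!\int\!\chi\Big|\le C\|\chi\|_{C^4}\,\frac rs .$$

*Proof.* Mollifying $F$ on scale $r$ changes the left side by $O(r/s)$, so we may assume $|F|\le C$. The projection construction gives $F(x)=\mathcal F(w+x)$, where $\mathcal F$ is a bounded function on a torus $(\mathbb R^2_\parallel\oplus\mathbb R^2_\perp)/\mathbb L$. The lattice $\mathbb L$ is the image of an ideal of $\mathbb Z[e^{2\pi i/5}]$. Taking algebraic norms shows that $|\mathbf k_\parallel||\mathbf k_\perp|\ge c$ for every nonzero dual vector.

Shifting $w$ by $z\in\mathbb R^2_\perp$ changes the patch of radius $Cr$ only if a lattice point crosses a side of a window. The coordinates of these points normal to a given side lie in a fixed multiple of $\mathbb Z[\tau]$. They are bounded and their conjugates are $O(r)$, so they take $O(r)$ values. Hence $\|\mathcal F(\cdot+z)-\mathcal F\|_1\le Cr|z|$.

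Suppose first that $\hat\chi$ is supported in $|\mathbf k|\le K$. The smoothed average, as a function on the torus, then has nonzero frequencies only with $|\mathbf k_\perp|\ge cs/K$. Convolution in $\mathbb R^2_\perp$ with a band-limited kernel of width $CK/s$ removes all of them. So the deviation from the mean has $L^1$ norm at most $C\|\chi\|_1Kr/s$.

For general $\chi$, a dyadic decomposition in $K$ gives the $L^1$ bound $C\|\chi\|_{W^{2,1}}r/s$. The deviation and its first two derivatives in $x_0$ are rules of range $Cs$. Repetitivity and the embedding $W^{2,1}\subset L^\infty$ therefore give the pointwise bound. ∎

We regard functions on vertices, edges and tiles as cochains of degree $p=0,1,2$. Put $\mathcal D=d+d^*$ and $\Delta=\mathcal D^2$, so that $0\le\Delta\le14$. Following Bauerschmidt,$^8$ we separate scales with polynomials in $\Delta$. Write $\Delta=16\sin^2\lambda$, round $s\ge2$ up to an integer, and set
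$$g_s=\Big(\frac{\sin s\lambda}{s\sin\lambda}\Big)^{40}.$$
This is an isotropic rule of range $Cs$, and
$$0\le g_s\le C(1+s^2\Delta)^{-20},\qquad c\min(1,s^2\Delta)\le1-g_s\le Cs^2\Delta.\tag4$$
Also $g_s=\phi_0(s\mathcal D)+O(1/s)$, where $\phi_0(u)=[\sin(u/4)/(u/4)]^{40}$. For $s<2$ we put $g_s=1$.

Let $I$ integrate a differential form over the cells. Let $\tilde I$ integrate its Hodge dual over the dual cells, with dual edges passing through the edge midpoints. Then $dI=Id$ and $d^*\tilde I=\tilde Id^*$. Let $S_s$ be a radial mollifier of radius $s$, and put $\Pi_s=IS_s^2\tilde I^*$.

Among the dual cells of complementary dimension, a cell meets only its own dual, and meets it once. Thus $\Pi_s=1$ for small $s$. The difference of two radial mollifiers is the divergence of a compactly supported vector field bounded by $C/|z|$. Cartan's formula therefore gives
$$1-\Pi_s=dW_s+W_sd,\qquad\|W_s\|\le Cs.\tag5$$
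For any function with $|\phi(u)|\le C/(1+|u|)$ it follows that
$$\|\phi(s\mathcal D)(1-\Pi_{s'})\phi(s\mathcal D)\|\le Cs'/s.\tag6$$

In particular $\Pi_{cs}$ is bounded below on the spectral subspace $\Delta\le s^{-2}$. Its kernel is $O(s^{-2})$ and has range $Cs$, so this subspace has at most $Cs^{-2}$ states per unit area. By (4) and repetitivity,
$$\operatorname{tr}(1_Dg_s^2)\le C\quad\text{for discs $D$ of radius }s.\tag7$$

Let $\mathcal H$ be the completion of the cochain rules in the root mean square norm, and let $P_0$ project on $\ker\mathcal D$ in $\mathcal H$. For a constant $p$-form $\mathbf e$ of unit length put $\omega_{\mathbf e}=P_0I\mathbf e$ and $\sigma_p=\|\omega_{\mathbf e}\|^2$.

**Lemma 2.** *One has $\sigma_p>0$. Both $g_sI\mathbf e$ and $\sigma_pg_s\tilde I\mathbf e$ lie within $Cs^{-\vartheta}$ of $\omega_{\mathbf e}$ in $\mathcal H$.*

*Proof.* Let $\bar a$ denote the mean of $\tilde I^*a$. For a rule $a$ of range $r$, Lemma 1 gives $\|\Pi_sa-I\bar a\|\le C\|a\|r/s$. By density, $\Pi_sa\to I\bar a$ for every $a\in\mathcal H$.

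If $\mathcal Da=0$, then (5) gives $a=P_0\Pi_sa$. So the $\omega_{\mathbf e}$ span the kernel. Since $I\mathbf e$ is closed and $\tilde I\mathbf e'$ is coclosed,
$$(P_0I\mathbf e,P_0\tilde I\mathbf e')=(I\mathbf e,\tilde I\mathbf e')=\mathbf e\cdot\mathbf e',$$
where the last equality is a summation by parts. Isotropy now gives $\sigma_p>0$ and $\omega_{\mathbf e}=\sigma_pP_0\tilde I\mathbf e$.

Next let $a$ have range $r$, with $P_0a=0$ and $\|a\|=1$. Take $s=Kr$ and suppose that $\|g_sa\|\ge1-\epsilon$. Then $\|a-g_sa\|^2\le2\epsilon$. Using (6) with $s'=\sqrt Kr$, we obtain
$$(1-\epsilon)^2\le|(a,(g_s-P_0)I\bar a)|+C\sqrt\epsilon+CK^{-1/2}.$$
The first term on the right tends to zero as $K\to\infty$, uniformly in $a$ and $r$, because $g_s\to P_0$ strongly. For small $\epsilon$ and large $K$ this is a contradiction. Thus $g_{Kr}$ contracts all such rules by the fixed factor $1-\epsilon$.

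Iterate this along geometrically growing scales $s_i$, starting from $a=I\mathbf e-\sigma_p\tilde I\mathbf e$. By (4), $g_s\le2\prod_{i<n}g_{s_i}+C/s_n$ for $s\ge s_n^2$. Hence $\|g_sa\|\le Cs^{-\vartheta}$. Finally, $g_sI\mathbf e-\omega_{\mathbf e}$ and $\sigma_pg_s\tilde I\mathbf e-\omega_{\mathbf e}$ lie in the closed ranges of $d$ and $d^*$ respectively. They are orthogonal, so each is at most $\|g_sa\|$ in norm. ∎

Give continuum $p$-forms the $L^2$ inner product multiplied by $\sigma_p$, and let $\bar{\mathcal D}$ be the corresponding operator $d+d^*$. Put $\mathcal E_s=g_{s_1}IS_{s_2}$, where $s_1=s^{1/3}$ and $s_2=s^{2/3}$.

**Lemma 3.** *Let $\phi$ be $\phi_0$, $\phi_0^2$ or a Gaussian. In operator norm,*
$$\begin{aligned}\phi(s\mathcal D)\mathcal E_s&=\mathcal E_s\phi(s\bar{\mathcal D})+O(s^{-\vartheta}),\\ \phi(s\mathcal D)&=\mathcal E_s\phi(s\bar{\mathcal D})\mathcal E_s^*+O(s^{-\vartheta}).\end{aligned}\tag8$$
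*Also $\|(\mathcal E_s-\mathcal E_{s/L})\phi(s\bar{\mathcal D})\|\le C_Ls^{-\vartheta}$.*

*Proof.* Let $\tilde{\mathcal E}=\sigma_pg_{s_1}\tilde IS_{s_2}$ and $Z=\mathcal E_s-\tilde{\mathcal E}$. On discs of radius $s_1$ we may replace the mollified form by a constant, with relative error $s_1/s_2$. Lemma 2 and repetitivity then give $\|Z\|\le Cs^{-\vartheta}$. The same argument proves the last assertion.

The map $\mathcal E_s$ intertwines $d$, and $\tilde{\mathcal E}$ intertwines $d^*$. So $\mathcal D\mathcal E_s-\mathcal E_s\bar{\mathcal D}=d^*Z-Zd^*$. For $0<|\mathrm{Im}\,z|\le1$ the resolvent identity gives
$$\|(s\mathcal D-z)^{-1}\mathcal E_s-\mathcal E_s(s\bar{\mathcal D}-z)^{-1}\|\le C\|Z\|\frac{1+|z|}{|\mathrm{Im}\,z|^2}.$$
The Helffer-Sjöstrand formula yields the first line of (8), for $\sqrt\phi$ as well as for $\phi$. To get the second line, use (6) to insert $\mathcal E_s\tilde{\mathcal E}^*=g_{s_1}\Pi_{s_2}g_{s_1}$ between two factors $\sqrt\phi(s\mathcal D)$. ∎

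The resistance asymptotics follow from this. The lattice is roughly isometric to $\mathbb Z^2$. Its heat kernel $\mathsf p_u$ therefore obeys Gaussian bounds and is Hölder continuous on scale $\sqrt u$.$^9$ Test the second line of (8), with $\phi$ Gaussian and $s=\sqrt u$, on the normalized indicator of a disc of radius $s^{1-\vartheta/4}$. With a smaller $\vartheta$ this gives
$$\mathsf p_u(x,x)=(4\pi\sigma_1u)^{-1}\big(1+O(u^{-\vartheta})\big).$$
Now split $R_{xy}=\int_0^\infty[\mathsf p_u(x,x)+\mathsf p_u(y,y)-2\mathsf p_u(x,y)]\,du$ at $u=|x-y|^2$. The stated formula results, with $\sigma=\sigma_1$.

Let $L$ be a large power of $\tau$, and let $r_j=L^j$. From now on $g_j$ means $g_{r_j}$, and
$$h_j=g_j^2,\qquad k_j=h_j\cdots h_1,\qquad g_0=k_0=1.$$
Let $|b|_j$ be the largest $\ell^2$ norm of $b$ on a disc of radius $r_j$. For a self-adjoint isotropic operator rule $Q$ on edges put $\bar Q=(\omega_{\mathbf e},Q\omega_{\mathbf e})/\sigma_1$. Let $\Lambda$ be the union of the tiles meeting a large disc, with any holes filled.

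**Lemma 4.**

*(a) If $D$ is a disc of radius $Cr_j\ln L$, then $\|1_Dg_{j+1}\|\le CL^{-\vartheta}$.*

*(b) Let $Q$ be as above, of range $Cr_j$. Let $Q'$ be $Q$ itself, or a self-adjoint operator of range $Cr_j$ that equals $Q$ inside $\Lambda$ and zero outside, except within $Cr_j$ of $\partial\Lambda$. Then*
$$\|g_{j+1}Q'g_{j+1}\|\le C|\bar Q|+CL^{-\vartheta}(\|Q\|+\|Q'\|).$$

*(c) Let $b$ be an edge cochain that is either an isotropic rule of range $Cr_i$ or supported within $Cr_i$ of $\partial\Lambda$. Then, uniformly in $j>i$,*
$$|h_j\cdots h_{i+1}b|_j\le C_L|b|_i .$$

*Proof.* Put $s=r_{j+1}$. Part (a) follows from (8), since $\phi_0(s\bar{\mathcal D})$ maps $L^2$ to $L^\infty$ with norm $C/s$.

For (b), it suffices by (8) to estimate $(\mathcal E_su,Q'\mathcal E_su)$ for $u=\phi_0(s\bar{\mathcal D})u'$ with $\|u'\|\le1$. Take a smooth partition of unity on the scale $\sqrt{s\max(r_j,s_2)}$, and replace $u$ by a constant on each piece. On pieces inside $\Lambda$, Lemmas 1 and 2 replace the local quadratic form by $\sigma_1\bar Q|u|^2$. The pieces near $\partial\Lambda$ occupy a fraction $O(L^{-\vartheta})$ of any disc of radius $s$. All the relative errors are $O(L^{-\vartheta})$.

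For (c), put $b_j=h_j\cdots h_{i+1}b$, $u_j=\mathcal E_{r_j}^*b_j$ and $\bar h_j=\phi_0(r_j\bar{\mathcal D})^2$. All these operators have finite range, $\bar h_j$ because $\hat\phi_0$ has compact support. Lemma 3 therefore gives
$$u_{j+1}=\bar h_{j+1}u_j+v_{j+1},\qquad|v_{j+1}|_{j+1}\le C_Lr_j^{-\vartheta}|b_j|_j,$$
$$|b_{j+1}|_{j+1}\le C_L|u_j|_j+C_Lr_j^{-\vartheta}|b_j|_j .$$
The kernel of $\bar h_j\cdots\bar h_{l+1}$ has the form $r_j^{-2}\chi(\cdot/r_j)$, with uniform bounds on $\|\chi\|_{C^4}$ and on the support of $\chi$.

In the first case $v_l$ is an isotropic rule of range $Cr_l$, so its mean is zero. Lemma 1 gives $|\bar h_j\cdots\bar h_{l+1}v_l|_j\le C|v_l|_l$. In the second case the same bound holds because $v_l$ occupies a fraction $Cr_l/r_j$ of any disc of radius $r_j$. The initial term $u_i$ is treated in the same way. Therefore
$$|b_{j+1}|_{j+1}\le C_L|b|_i+C_L\sum_{l=i}^jr_l^{-\vartheta}|b_l|_l,$$
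and Gronwall's inequality completes the proof. ∎

We now choose a gauge. After removal of the integer parts, the fat and thin half rhombi carry fluxes $(1,-\tau)\varepsilon/2$. This is an eigenvector of the inflation with eigenvalue $\tau^{-2}$.

Spread the flux of each $i$-fold inflated triangle uniformly over it. The resulting density is $O(|\varepsilon|\tau^{-4i})$. The densities for $i$ and $i+1$ have equal integrals over each larger triangle. Solving a Neumann problem in that triangle writes their difference as the curl of a 1-form with no tangential component on the boundary. Integrating along edges and summing, we obtain
$$A=\sum_{i\ge0}A^{(i)},\qquad|A^{(i)}|\le C|\varepsilon|\tau^{-3i},$$
where $A^{(i)}$ is an isotropic rule of range $C\tau^i$. Apply Lemma 4(c) to each term, starting from the first level with $r_l\ge\tau^i$. Terms with $\tau^i>r_j$ are bounded directly. This gives
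$$|k_jA|_j\le C_L|\varepsilon|\quad\text{for all }j.\tag9$$

Next we write the model as a Gaussian integral. Let $P$ project on the exact edge cochains in $\ell^2$, and put $P^\perp=1-P$. Let $\xi_\parallel$ be Gaussian with covariance $P$. For $\rho=d\nu$, with $\nu$ finitely supported, define
$$\int_\rho F=e^{-\|P^\perp\nu\|^2/2}\,\mathbb E\,F(\xi_\parallel+P^\perp\nu).$$
This is the integral with weight $e^{-\|\xi\|^2/2}$ over fields with $d\xi=\rho$. For finitely supported $v$ the Cameron-Martin formula gives
$$\int_{\rho+dv}F(\xi)=\int_\rho e^{-(v,\xi)-\|v\|^2/2}F(\xi+v).\tag{10}$$

Let $t=\sqrt{T/\Upsilon}$, where $\Upsilon$ is close to 1 and will be chosen later. Let $\alpha_0$ be a finitely supported cochain equal to $A/t$ on $\Lambda$. Consider the positive measure with partition function
$$\mathcal Z=\sum_m\int_{\rho_m+d\alpha_0}\prod_{e\subset\Lambda}e^{\xi_e^2/2-(1-\cos t\xi_e)/T}\,1(|t\xi_e|\le\pi).\tag{11}$$
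Here $\rho_m=2\pi m/t$, and the vorticity $m$ runs over integer functions on the tiles of $\Lambda$ with sum zero. Only $|m|\le2$ contributes.

The usual Villain unfolding identifies $t\xi_e$ with the gauge invariant phase difference, reduced to $[-\pi,\pi]$. Thus (11) is the model (1) in $\Lambda$, attached to a harmonic exterior. Every limit point as $\Lambda$ grows is a Gibbs state of (1), whatever the exterior values of $\alpha_0$.

We follow (11) through the scales with a polymer expansion.$^{10}$ The blocks of level $j$ are the triangles of the hierarchy with sides of order $r_j$. A cell belongs to a union of blocks if it lies in its interior. A polymer $\gamma$ consists of:

- a connected union $X$ of $|X|$ blocks;
- a vorticity $m_\gamma$, such that $m_\gamma$ and $\rho_\gamma=k_j\rho_{m_\gamma}$ are supported in $X$;
- a function $K_\gamma$ of the field in $X$.

We require, whenever $d\xi=\rho_\gamma+d\alpha_j$ on $X$, that
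$$|K_\gamma(\xi)|\le w_\gamma e^{(\xi,M_\gamma\xi)/2},\qquad0\le M_\gamma\le\kappa_j1_X,\qquad\operatorname{tr}M_\gamma\le C_0|X|.\tag{12}$$
Here $\alpha_j$ is the effective vector potential. We call $w_\gamma$ the weight and $M_\gamma$ the regulator. Different polymers may have the same support. Set
$$\|K_j\|=\sup_B\sum_{\gamma:\,X_\gamma\supset B}w_\gamma\,e^{C_1|X_\gamma|}\,L^{3\cdot1(m_\gamma\ne0)}.$$

We shall show that at every level
$$\mathcal Z\propto\sum_{\{\gamma\}}\int_{\rho+d\alpha_j}e^{(g_j\xi,\,Q_jg_j\xi)/2}\prod_\gamma K_\gamma(\xi),\qquad\rho=\sum_\gamma\rho_\gamma.\tag{13}$$
The sum is over families of polymers that share no block and have total vorticity zero. With $\mu_j=2^{-j}\mu_0$ and $\delta_j=2^{-j}\delta_0$, the inductive bounds are
$$\begin{gathered}\|K_j\|\le\delta_j,\qquad\|Q_j\|\le C_2\mu_j,\qquad|\bar Q_j|\le\mu_j,\\ \kappa_j\le0.9,\qquad|\alpha_j|_j\le C_L(|\varepsilon|/t+\mu_0).\end{gathered}\tag{14}$$

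The constants $C_0,C_1,C_2$ are fixed first, and then $L$. Next $\mu_0/\delta_0$ and $\delta_0/T$ are fixed as large constants depending on $L$. Finally $T_0$ and $c_0$ are taken small. In particular $|\alpha_j|_j$ is as small as we wish, given $L$.

Each step is a local algorithm that uses $\alpha_j$ only through $d\alpha_j$. It can therefore also be run in the whole plane, starting from $\alpha_0=A/t$. There $Q_j$ and $d\alpha_j$ are isotropic rules of range $Cr_j$, and $\bar Q_j$ always refers to this bulk flow. The flow in $\Lambda$ agrees with it at depth greater than $Cr_j$. Its polymers and its $Q_j$ vanish at distance greater than $Cr_j$ outside $\Lambda$.

At level 0 take $Q_0=(1-\Upsilon^{-1})1_\Lambda$, with $|1-\Upsilon^{-1}|\le\mu_0$. For $|u|\le\pi$,
$$0\le u^2/2-1+\cos u\le\min(u^4/24,\;0.3u^2).$$
The remaining factor on each edge therefore differs from 1 by at most $CTe^{0.35\xi_e^2}$. On a tile with $m\ne0$ the constraint forces $\sum\xi_e^2\ge c/T$, so that $1\le e^{-c/T}e^{0.01\sum\xi_e^2}$ there. Expand the product over edges, and group edges and vortex tiles into connected clusters. This gives (13) and (14), with $\kappa_0=0.8$.

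For the inductive step put $g=g_{j+1}$, $h=g^2$, $\Theta=1-h^2$ and $\Gamma=\Theta/\Delta$. All four are polynomials in $\Delta$, and (4) gives
$$\Gamma^{-1}\le C(\Delta+r_{j+1}^{-2}).\tag{15}$$
The old field decomposes exactly as
$$\xi_{\rm old}=h\xi+\zeta+d^*\Gamma(\rho+d\alpha_j).\tag{16}$$
Here $\zeta$ is Gaussian with the finite range covariance $\Theta P$, and the new field has $d\xi=h(\rho+d\alpha_j)$. Up to a constant, the Coulomb energy leaves behind the factor $e^{-(\rho,\Gamma\rho)/2-(\rho,\Gamma d\alpha_j)}$. Let $\mathbb E'$ denote the average over $\zeta$ multiplied by this factor. It factorizes over regions more than $Cr_{j+1}$ apart.

The next lemma transports quadratic regulators in the manner of Ref. 11.

**Lemma 5.** *Suppose that $|F|\le e^{(\xi_{\rm old},M\xi_{\rm old})/2}$, with $0\le M\le\kappa1_X$ and $\kappa\le0.9$, and that $\rho$ is supported in $X$. Let $Y$ be a union of blocks of level $j+1$ containing the $Cr_{j+1}$-neighborhood of $X$. Then*
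$$|\mathbb E'F|\le\exp\big[C\operatorname{tr}M+|Y|-c(\rho,\Gamma\rho)+\tfrac12(\xi,M'\xi)\big],$$
*where $0\le M'\le\kappa1_Y$ and $M'\le ChMh$.*

*Proof.* By finite range we may replace $\alpha_j$ by $1_Y\alpha_j$. Write $\zeta=\Theta^{1/2}z$, with $z$ a standard Gaussian on the exact cochains. Write the last term of (16) as $\Theta^{1/2}(z_\rho+z_\alpha)$. The vectors $z_\rho$ and $z_\alpha$ are coexact, with $\|z_\rho\|^2=(\rho,\Gamma\rho)$ and $\|z_\alpha\|^2\le\|1_Y\alpha_j\|^2\le|Y|$. The Coulomb factor equals $e^{-\|z_\rho+z_\alpha\|^2/2+\|z_\alpha\|^2/2}$.

The Gaussian integral is a determinant, bounded by $e^{C\operatorname{tr}M}$, times the maximum over $z$ of the integrand. Define
$$(\xi,M'\xi)=\sup_u\Big[\|M^{1/2}(h\xi+\Theta^{1/2}u)\|^2-0.95\|u\|^2\Big].$$
Taking $u=z+z_\rho+z_\alpha$ leaves the spare factor $e^{-0.025\|z_\rho+z_\alpha\|^2}$, which gives the stated estimate.

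Since $h^2+\Theta=1$, we have $\|1_X(h\xi+\Theta^{1/2}u)\|^2\le\|1_Y\xi\|^2+\|u\|^2$. This gives $M'\le\kappa1_Y$. The triangle inequality and $\kappa\le0.9$ give $M'\le ChMh$. ∎

By (7), $\operatorname{tr}M'\le C|Y|$ with a constant independent of $L$. We take $C_0$ larger than twice this constant.

Below, $B$ denotes a block of level $j$ and $B'$ one of level $j+1$. Let $\|\xi\|_B$ be the norm of $g_j\xi$ on a $Cr_j$-neighborhood of $B$, and define $\|\xi\|_{B'}$ likewise with $g$. The quadratic forms $\|\cdot\|_B^2$ have bounded trace and bounded overlap.

Call a polymer *small* if $|X|\le\ln L$. Split each small polymer into equal copies, one assigned to each $B'$ that it meets. The copies exclude one another, so (13) is unchanged. The step now has five parts.

*(i) Taylor expansion.* Let $\gamma$ be small and free of vortices. Let $D$ be the disc of radius $Cr_j\ln L$ about the centroid of $X$, and put $\psi=h\xi$. On $D$ write $\psi=\psi_0+du$, with $\psi_0$ orthogonal to the exact cochains. When no vortex is nearby, $\psi_0$ is determined by $h^2d\alpha_j$ and has norm at most $\|1_Dh^2\alpha_j\|\le1$.

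Let $v=d(\chi(u-\bar u))$, where $\chi$ is a radial cutoff equal to 1 on $X$ and $\bar u$ is the mean of $u$. Put $\hat v=\Theta^{-1/2}v$. This vector is linear in $\psi$, and (15) with the Poincaré inequality gives $\|\hat v\|\le C\|1_D\psi\|$. Shifting $\zeta$ by $v$, we find
$$\mathbb E'K_\gamma=\mathbb E\Big[K_\gamma(\psi_0+\zeta+d^*\Gamma d\alpha_j)\,e^{(z,\hat v)-\|\hat v\|^2/2}\Big].$$
Let $J_\gamma(\psi)$ be the polynomial obtained by expanding the exponential to second order in $\hat v$. The first factor has $L^{1.05}$ norm at most $Cw_\gamma e^{CC_0|X|}$, by (12). Hölder's inequality therefore gives
$$|\mathbb E'K_\gamma-J_\gamma|\le Cw_\gamma e^{CC_0|X|}\,\|1_D\psi\|^3e^{C\|1_D\psi\|^2}.\tag{17}$$
By Lemma 4(a), $\|1_D\psi\|\le CL^{-\vartheta}\|\xi\|_{B'}$. No smoothness of $K_\gamma$ has been used.

*(ii) Extraction.* Use the blocks as a partition of unity to write the quadratic term of (13) as $\sum_BV_B$, with $|V_B|\le C\mu_j\|\xi_{\rm old}\|_B^2$. Define
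$$U_{B'}=\sum_{B\subset B'}\mathbb E'V_B\big|_{\rho=0}+\sum_\gamma J_\gamma,$$
where $\gamma$ runs over the small vortex-free copies assigned to $B'$. Then $|U_{B'}|\le C_L\mu_j(1+\|\xi\|_{B'}^2)$, and
$$\sum_{B'}U_{B'}=\text{const}+(a_{j+1},\xi)+\tfrac12(g\xi,Q_{j+1}g\xi),$$
$$Q_{j+1}=g\,(g_jQ_jg_j+q_j)\,g.\tag{18}$$
The operator $q_j$ comes from the $J_\gamma$. We have $\|q_j\|\le C_L\delta_j\le\mu_j/10$ and $|a_{j+1}|_{j+1}\le C_L\mu_j$.

Apply (10) with $v=a_{j+1}$. This replaces $\xi$ by $\xi+a_{j+1}$ in (16) and gives $\alpha_{j+1}=h\alpha_j-a_{j+1}$. Up to a constant, the factor produced by (10) is
$$e^{(g\xi,Q_{j+1}g\xi)/2}\prod_{B'}e^{-U_{B'}(\xi)}.$$
The shift multiplies a regulator by at most $1+\mu_j$ and a weight by at most $e^{C_L\mu_j|Y|}$.

*(iii) Clusters.* Expand the whole integrand into three kinds of *items*: the $K_\gamma$, the $e^{V_B}-1$, and the $e^{-U_{B'}}-1$. Items of the last two kinds have weight $C_L\mu_j^{3/4}$ and regulator $C_L\mu_j^{1/4}\|\cdot\|^2$, with the appropriate block norm.

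Give each item a support $Y$ of level $j+1$. For all items attached to $B'$, including the small polymers, this is one fixed $Cr_{j+1}$-neighborhood of $B'$. For a large polymer it is such a neighborhood of $X$. In all cases $|Y|\le C(1+|X|/L)$.

Group the items into clusters whose supports overlap. Then $\mathbb E'$ factorizes over the clusters, which become the new polymers. Lemma 5 gives (12) with $\kappa_{j+1}=\kappa_j+C_L\mu_j^{1/4}$, and these increments are summable.

Take $C_1\ge6$ large compared with $C_0$, and then take $L$ large. The cost of integrating an old polymer and passing to the new norm is then at most $Ce^{C_1|X|/2}$, even with an extra factor $e^{|Y|}$. The usual sum over spanning trees now bounds the contribution of all clusters with two or more items by $C_L\mu_j^{3/2}$.

*(iv) Single polymers that are large or carry vortices.* There are at most $CL^2$ old blocks near a given new one. A large polymer has the spare factor $e^{-C_1|X|/2}\le L^{-3}$. Large polymers therefore contribute at most $C\delta_j/L$.

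For a small polymer with nonzero total vorticity, test $\rho_\gamma$ against a function that equals 1 on $X$ and decays over the distance $r_{j+1}$. By (15), $(\rho_\gamma,\Gamma\rho_\gamma)\ge c/T$. These polymers contribute at most $CL^2e^{-c/T}\delta_j$.

For a small polymer with $m_\gamma\ne0$ and total vorticity zero, (15) and the Poincaré inequality give
$$|(\rho_\gamma,u)|\le C(\rho_\gamma,\Gamma\rho_\gamma)^{1/2}\|1_Dd^*u\|$$
for every function $u$ on tiles. By duality, the least-norm solution of $d\nu=\rho_\gamma$ supported in $D$ has $\|\nu\|^2\le C(\rho_\gamma,\Gamma\rho_\gamma)$.

Apply (10) with $v=h\nu$. This removes the vortices of the new polymer and changes no other polymer. We include in its activity the factor from (10) and the change in the $Q_{j+1}$ term, both of which depend only on the field in $Y$. By Lemma 4(a), their exponents and the shifted regulator are at most $CL^{-\vartheta}(1+\|\nu\|^2+\|\xi\|_{B'}^2)$. The factor $e^{-c(\rho_\gamma,\Gamma\rho_\gamma)}$ of Lemma 5 pays for the $\|\nu\|^2$ term. The polymer is now free of vortices and loses the factor $L^3$ in the norm. These terms contribute at most $C\delta_j/L$.

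*(v) The remaining single items.* Those attached to $B'$ have the same support and no vortices, so we add them into one polymer. By the definition of $U_{B'}$, their first order parts cancel. What remains is
$$\sum_\gamma(\mathbb E'K_\gamma-J_\gamma)+O\big(C_L\mu_j^{3/2}e^{\|\xi\|_{B'}^2/4}\big).$$
The error includes the effect of the shift by $a_{j+1}$.

In (17), bound one power of $\|1_D\psi\|$ by Lemma 4(a). Sum the other two over $\gamma$, noting that an edge lies in $D$ only if $X$ meets one of $C(\ln L)^2$ blocks. The resulting polymer has regulator $\frac12\|\xi\|_{B'}^2$ and weight at most $C(\ln L)^2L^{-\vartheta}\delta_j+C_L\mu_j^{3/2}$.

Adding the contributions in (iii)–(v) gives $\|K_{j+1}\|\le\delta_j/2$. Lemma 4(b) and (18) give
$$\|Q_{j+1}\|\le C\mu_j+CL^{-\vartheta}C_2\mu_j+\mu_j/10\le C_2\mu_{j+1}.$$
It remains to control $\alpha_j$ and $\bar Q_j$.

In the bulk flow,
$$\alpha_j=k_jA/t-\sum_{i\le j}h_j\cdots h_{i+1}a_i,$$
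and each $a_i$ is an isotropic rule of range $Cr_i$. The bound on $\alpha_j$ in (14) follows from (9) and Lemma 4(c).

In finite volume we use the freedom in the exterior. Adding to $\alpha_j$ a finitely supported $b$, at distance greater than $Cr_j$ from $\Lambda$, is equivalent to adding $b$ to $\alpha_0$. Indeed, the latter leaves the first $j$ steps unchanged and adds $k_jb$ to $\alpha_j$. The difference satisfies $P^\perp(1-k_j)b=d^*u$, where $u=\Delta^{-1}(1-k_j)db$ vanishes near all polymers. It therefore changes (13) only by a constant factor.

At level $j$ we accordingly subtract the bulk $a_j$ on those distant edges. The total subtracted is then the bulk $a_j$ plus a term of size $C_L\mu_j$ supported within $Cr_j$ of $\partial\Lambda$. Both cases of Lemma 4(c) apply, and (14) holds.

We stop at the first level $n$ with $r_n\ge\operatorname{diam}\Lambda$. By finite range, $A/t$ and the added terms may all be cut off outside a disc of radius $Cr_n$ without affecting any polymer. One last exterior change restricts $\alpha_n$ to a bounded number of blocks.

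For $\bar Q_j$ we tune $\Upsilon$. Since $g\omega_{\mathbf e}=\omega_{\mathbf e}$, equation (18) gives $|\bar Q_{j+1}-\bar Q_j|\le\mu_j/10$. Each $\bar Q_j$ is continuous in $\Upsilon$, being a finite sum of Gaussian integrals whose integrands are dominated and almost everywhere continuous.

Suppose that on some closed interval of $\Upsilon$ the bounds hold up to level $j$, and that $\bar Q_j$ runs from $-\mu_j$ to $\mu_j$. This is so for $j=0$. At the endpoints $\bar Q_{j+1}$ has opposite signs and modulus greater than $\mu_{j+1}$. Hence a closed subinterval has the same property at level $j+1$. Any $\Upsilon$ common to these nested intervals satisfies (14) for all $j$. It is independent of $\Lambda$, and $\Upsilon=1+O(\mu_0)=1+O(T)$.

We can now compute the correlation. Let $\ell$ be the unit flow along a path in $\Lambda$ from $y$ to $x$. Let $\nu_m$ be a cochain with values in $(2\pi/t)\mathbb Z$ and $d\nu_m=\rho_m$. Define
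$$O_j=\exp\big[it(\ell,k_j\xi_\parallel)+it(\ell,P^\perp\nu_m)\big].$$
Up to a constant phase, $O_0=e^{i(\theta_x-\theta_y)}$. Insert $O_0$ in (11) and repeat the steps above, with the same $U_{B'}$. The shifts by $a_j$ give only constant phases. There are two further changes.

First, step $j$ acquires the factor $e^{it(\ell,k_j\zeta)}$. Its mean is
$$\mathcal N_j=\exp\big[-\tfrac12t^2(\ell,(k_j^2-k_{j+1}^2)P\ell)\big].$$
By (4) and the heat kernel bound the exponent is $O(C_Lt^2)$, so $\mathcal N_j\ge\frac12$. After division by $\mathcal N_j$, the tilted Gaussian average still factorizes over clusters, and absolute bounds grow by at most a factor 2. Since $d^*\ell$ is supported on $\{x,y\}$, the tilt affects only clusters whose supports contain $x$ or $y$.

Second, the removal of vortices in (iv) produces a phase. Write $\nu_\gamma$ for $\nu_{m_\gamma}$, chosen with support in $D$. Then $\nu=k_j\nu_\gamma+du$, with $u$ supported within $Cr_{j+1}$ of $X$. Since $t(\ell,\nu_\gamma)\in2\pi\mathbb Z$, the phase is
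$$\exp\big[it(\ell,(k_{j+1}^2-1)P\nu_\gamma)+it(\ell,k_{j+1}h\,du)\big].$$
Both cochains paired with $\ell$ are gradients of functions supported in $Y$. The phase is therefore 1 unless $Y$ contains $x$ or $y$.

It follows that the numerator of $G_{xy}$ has the form (13), with an additional factor $O_j\prod_{i<j}\mathcal N_ie^{c_i}$ and additional *marked* polymers, each containing $x$ or $y$. The constants $c_i$ are defined below. We claim that the marked polymers have norm at most $\mu_j^{1/2}$.

Newly marked polymers are the differences between modified and unmodified clusters, and they contribute $C_L\mu_j^{3/4}$. Clusters containing a marked item and another item contribute $C_L\mu_j$. For single marked polymers the counting factor $L^2$ is absent. Those of the types in (iv) thus contract as before.

For a small vortex-free marked polymer, use the shift in (i) and expand only to order zero. The tilt adds the phase $t(\ell,k_jv)=O(\|\hat v\|)$. We obtain a constant and a remainder with the small factor $L^{-\vartheta}$. Let $c_j=O(\mu_j^{1/2})$ be the sum of these constants. Extract it as in (ii), adding the marked items $e^{-c}-1$, where $c$ is the part of $c_j$ assigned to a given $B'$. These cancel the constants to first order. The new marked norm is at most
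$$CL^{-\vartheta}\mu_j^{1/2}+C_L\mu_j^{3/4}\le\mu_{j+1}^{1/2},$$
which proves the claim.

At the last level everything lies in a bounded number of blocks. Expand the quadratic term as in (iii), and apply Lemma 5 with $h=0$ to the terms, all of which have total vorticity zero. Relative to the empty term of the denominator, the nonempty terms sum to $O(\mu_n^{1/2})$. The empty term of the numerator has modulus $e^{-t^2\|k_nP\ell\|^2/2}$, which tends to 1 as $\Lambda$ grows. Since $\|P\ell\|^2=R_{xy}$, we conclude that
$$\ln|G_{xy}|=-\tfrac12t^2R_{xy}+\sum_{j<n}\operatorname{Re}c_j+o(1),\qquad\sum_j|c_j|\le C\mu_0^{1/2}.$$
Passing to a limit point gives (3), and the theorem is proved. ∎

The spin glass susceptibility of Ref. 2, for the $N$ sites in a disc, is
$$\chi_{SG}=\frac1N\sum_{x,y}(\operatorname{Re}G_{xy})^2 .$$
The matrix $G$ is positive semidefinite, so $\sum_{x,y}G_{xy}^2\ge0$ by Schur's product theorem. In every gauge, $\chi_{SG}$ therefore lies between one half of $N^{-1}\sum|G_{xy}|^2$ and the whole of it. The theorem gives
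$$\chi_{SG}\asymp N^{1-\eta/2}.$$
At high temperature, Dobrushin's criterion gives a unique Gibbs state with exponential decay and bounded $\chi_{SG}$. Thus every field (2) with $\varepsilon^2\le c_0T_0$ has a phase transition at a finite temperature $T_f\ge T_0$.

To summarize, a nonrandom frustrated XY model on the Penrose lattice has a phase at positive temperature in which the spin glass susceptibility diverges. This holds for infinitely many uniform fields, with a common lower bound on $T_f$. The phase is critical throughout the range covered, with $\eta=T/(\pi\sigma)+O(T^2)$.

Some limits of the result should be stated. It does not cover the field $f=1/2$ simulated in Ref. 2, and so does not test the numerical values of $T_f$ and the exponents given there. Nor does it cover incommensurate fields such as the one studied by Halsey.$^{12}$ For a fixed field it applies to the interval $\varepsilon^2/c_0\le T\le T_0$, and not down to $T=0$. We have not shown that the Gibbs state is unique.

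Among rigorous studies of quasiperiodic criticality, the closest known to us is that of Gallone and Mastropietro$^{13}$ on the weakly modulated Ising model. Qualitative homogenization on Penrose tilings was known earlier.$^{14}$ The additional ingredient needed here is the scale-independent bound of Lemma 4(c), which keeps the thermally generated field small. For experiment, the theorem predicts algebraic phase coherence in a Penrose array of Josephson junctions tuned to a field (2) with small $\varepsilon$.

The phase found here is compatible with a lower critical dimension above two for true spin glass order. The McBryan-Spencer argument$^{15}$ is insensitive to the $A_{xy}$, and gives $\langle e^{i\theta_x}\rangle=0$ in every Gibbs state, for every field and every $T>0$. The nonzero Edwards-Anderson parameter reported in Ref. 2 therefore cannot persist in infinite volume equilibrium. What does persist, at the fields considered here, is the transition and the divergence of $\chi_{SG}$ below it.

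---

1. G. Toulouse, Commun. Phys. **2**, 115 (1977).
2. R. W. Reid, S. K. Bose and B. Mitrović, Phys. Rev. B **54**, R740 (1996); see also cond-mat/9608094.
3. J. Fröhlich and T. Spencer, Commun. Math. Phys. **81**, 527 (1981).
4. D. van Engelenburg and M. Lis, Commun. Math. Phys. **399**, 85 (2023); M. Aizenman, M. Harel, R. Peled and J. Shapiro, arXiv:2110.09498.
5. J. Park and W. Wu, arXiv:2610.10083; OpenAI, *BKT universality for height and planar spin fields*, preprint (2026).
6. A. Behrooz *et al.*, Phys. Rev. Lett. **57**, 368 (1986); F. Nori, Q. Niu, E. Fradkin and S.-J. Chang, Phys. Rev. B **36**, 8338 (1987).
7. N. G. de Bruijn, Indag. Math. **43**, 39 (1981); B. Solomyak, Discrete Comput. Geom. **20**, 265 (1998); M. Baake and U. Grimm, *Aperiodic Order*, Vol. 1 (Cambridge, 2013).
8. R. Bauerschmidt, Probab. Theory Relat. Fields **157**, 817 (2013).
9. T. Delmotte, Rev. Mat. Iberoam. **15**, 181 (1999); A. Telcs, arXiv:0910.4296.
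10. D. Brydges and H.-T. Yau, Commun. Math. Phys. **129**, 351 (1990); P. Falco, Commun. Math. Phys. **312**, 559 (2012).
11. S. Adams, S. Buchholz, R. Kotecký and S. Müller, arXiv:1910.13564.
12. T. C. Halsey, Phys. Rev. Lett. **55**, 1018 (1985).
13. M. Gallone and V. Mastropietro, arXiv:2304.01736.
14. A. Braides, G. Riey and M. Solci, C. R. Math. **347**, 697 (2009); Zs. Bartha and A. Telcs, arXiv:1311.7023.
15. O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).
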